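\documentclass[leqno]{article}
\usepackage{amsmath, amssymb}

\newcommand{\frg}{\mathfrak g}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbO}{\mathbb O}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\para}[1]{\bigskip\setcounter{equation}{0}\noindent(#1)}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1:}\ \itshape}{\par\medskip}

\begin{document}

\title{\bf Cohomology of classical modular Lie algebras\\ with coefficients in simple modules
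\footnotetext{\textit{2020 Mathematics Subject Classification.} 17B50, 17B56, 20G05.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\frg$ be the Lie algebra of a simply connected simple algebraic group in large positive characteristic. We determine the ordinary cohomology of $\frg$ with coefficients in every simple module. It is given by the Koszul homology of certain finite dimensional modules, independent of the characteristic, whose graded dimensions are structure constants of the affine Kazhdan--Lusztig basis. We deduce closed formulas for the second cohomology in all types, which classifies the extensions of $\frg$ by simple modules, for the third cohomology outside type $\mathrm A_3$, and for all degrees in rank two.
\end{abstract}

Let $\frg$ be the Lie algebra of a simply connected simple algebraic group $G$ over an algebraically closed field $\Bbbk$ of characteristic $p>0$. In characteristic $0$ a nontrivial finite dimensional simple module of a simple Lie algebra has no cohomology, and every extension by such a module splits. Both statements fail for $\frg$. This paper is concerned with the Chevalley--Eilenberg cohomology $H^\bullet(\frg,L)=\Ext^\bullet_{U(\frg)}(\Bbbk,L)$ of the simple $\frg$-modules $L$.

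For $L=\Bbbk$ and $p$ not too small the answer is the same as in characteristic $0$, by Friedlander and Parshall \cite{FP86}; see also \cite{EH}. For nontrivial $L$ the first cohomology is that of the Frobenius kernel $G_1$, and was studied by Jantzen \cite{J91}. Dzhumadil'daev \cite{D84}, \cite{D85} treated $\mathfrak{sl}_2$ and showed that nonsplit extensions of $\frg$ by simple modules always exist. With Ibraev he classified them in rank two, by computing $H^2(\frg,L)$ \cite{DI}. Ibraev \cite{Ib} then found all of $H^\bullet(\mathfrak{sl}_3,L)$, and records the general problem as open. Much more is known for two quotients of $U(\frg)$, the restricted enveloping algebra and the reduction at a regular Harish-Chandra character. For large $p$ their blocks are governed by Koszul rings \cite{AJS}, \cite{Ri}, \cite{BM}. This is not so for $U(\frg)$ itself, whose cohomology therefore cannot be read off from graded characters. We use Riche's Koszul grading to express $H^\bullet(\frg,L)$ through the cohomology of $G_1$, evaluate the resulting complex on the affine Grassmannian, and then control its homology by the Hodge--Riemann relations.

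We need some notation. Let $\Lambda$ be the weight lattice of $G$, $\Lambda^+$ the set of dominant weights, and $\rho$ the half sum of the positive roots. Write $r$ for the rank, $N$ for the number of positive roots, $h$ for the Coxeter number, and $w_0$ for the longest element of the Weyl group $W$. The simple $G$-module of highest weight $\nu$ is $L(\nu)$, and $V^{(1)}$ is the Frobenius twist of a $G$-module $V$. The extended affine Weyl group $W_e=W\ltimes\Lambda$, with length function $\ell$, acts on $\Lambda$ by $t_\nu w\bullet\lambda=w(\lambda+\rho)-\rho+p\nu$. For $p>h$ the set $W_e^\res$ of those $x\in W_e$ with $x\bullet0$ dominant and restricted has $|W|$ elements and does not depend on $p$. For such $x$ put $L_x=L(x\bullet0)$, a simple $\frg$-module.

Let $\underline H_y$, $y\in W_e$, be the Kazhdan--Lusztig basis of the Hecke algebra of $W_e$ over $\bbZ[v,v^{-1}]$, normalized as in \cite{So}. For $x\in W_e^\res$ define integers $f_i(x,\nu)\geq0$ by
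\[
\underline H_{w_0x}\,\underline H_{w_0}
=\sum_{\nu\in\Lambda^+}\ \sum_{i=0}^{2N}f_i(x,\nu)\,v^{i-N}\,\underline H_{w_0t_\nu}.
\]
Let $E$ be the real reflection representation of $W$, and $R=\Sym(E)$ with $E$ in degree $2$. The $f_i(x,\nu)$ are the dimensions of the homogeneous parts of a graded $R$-module $F(x,\nu)$, defined in (2.3). In terms of Soergel bimodules it is the multiplicity space of $B_{w_0t_\nu}$ in $B_{w_0x}B_{w_0}$, on which $R$ acts by multiplication between the two factors.

Our result is the following.

\begin{stmt}{Theorem}
Let $p\gg0$. A simple $\frg$-module has zero cohomology unless it is some $L_x$, $x\in W_e^\res$. For $x\in W_e^\res$ there are isomorphisms of $G$-modules
\[
H^n(\frg,L_x)\simeq\bigoplus_{\nu\in\Lambda^+}\bigl(L(\nu)^{(1)}\bigr)^{\oplus b_n(x,\nu)},
\]
with multiplicities independent of $p$, given as follows.

{\rm(i)} For all $n$,
\[
b_n(x,\nu)=\sum_{j=0}^r\dim\Tor_j^R(F(x,\nu),\bbR)_{n+j}.
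\]

{\rm(ii)} If $r\geq2$ and $x\neq1$, then
\[
b_1(x,\nu)=f_1(x,\nu),\qquad b_2(x,\nu)=f_2(x,\nu).
\]
If moreover $G$ is not of type $\mathrm A_2$ or $\mathrm A_3$, then
\[
b_3(x,\nu)=f_3(x,\nu)-r\,f_1(x,\nu).
\]

{\rm(iii)} Let $r=2$. Put $f(t)=\sum_if_i(x,\nu)t^i$, and let $g(t)$ be the sum of the terms of degree $\leq N$ in the power series $f(t)(1-t^2)/(1+t^2)$. Then
\[
\sum_nb_n(x,\nu)\,t^{n+1}=(1+t)\bigl(g(t)+t^{2N+3}g(t^{-1})\bigr)-(1-t^2)^2f(t).
\]
\end{stmt}

Here $p\gg0$ means that $p$ exceeds a bound depending only on the root system. We do not make the bound explicit; it is at least large enough for Lusztig's character formula to hold. Part (i) gives every $H^n(\frg,L)$ by linear algebra on finitely many real vector spaces. For $r\geq3$ and $n\geq4$, and for $n=3$ in type $\mathrm A_3$, we do not claim a formula in the numbers $f_i(x,\nu)$ alone.

Two further consequences appear below. One isotypic component of $H^\bullet(\frg,L_x)$ is the intersection cohomology of the closure of a Bruhat cell in the dual group (2.5). For $r\geq2$ every extension of $\frg$ by a restricted simple module admits a $p$-map (3.5).

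\bigskip
\begin{center}
$1^\circ$ {\bf Passage to the Frobenius kernel}
\end{center}

We assume $p>h$, and will enlarge the bound on $p$ finitely many times. The aim of this section is to compute $H^\bullet(\frg,L_x)$ by a complex which involves only extensions of $G$-modules.

\para{1.1}
Put $U=U(\frg)$. The center of $U$ acts on $\Ext_U^\bullet(\Bbbk,L)$ through either argument, and the two actions agree. Hence a simple module $L$ with $H^\bullet(\frg,L)\neq0$ has the central character of $\Bbbk$. It is then restricted with highest weight in $W\bullet0+p\Lambda$, so it is one of the $L_x$. This proves the first assertion of the theorem. From now on fix $x\in W_e^\res$ and put $L=L_x$.

\para{1.2}
The elements $X^p-X^{[p]}$, $X\in\frg$, generate a central Hopf subalgebra $Z\simeq\Sym(\frg^{(1)})$ of $U$, over which $U$ is free. The quotient $u=U/Z_+U$ is the restricted enveloping algebra, whose modules are the $G_1$-modules. The Hochschild--Serre spectral sequence, cf.\ \cite{FP88}, reads
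\begin{equation}
E_2^{a,b}=H^a(G_1,L)\otimes\textstyle\bigwedge^b\frg^{*(1)}\ \Longrightarrow\ H^{a+b}(\frg,L).
\end{equation}
It is $G$-equivariant, and is a module over the spectral sequence with coefficients in $\Bbbk$. In the latter,
\[
\theta=d_2:\frg^{*(1)}\longrightarrow H^2(G_1,\Bbbk)
\]
is injective because $H^1(\frg,\Bbbk)=0$. It is bijective because $H^2(G_1,\Bbbk)\simeq\frg^{*(1)}$ \cite{AJ}. By multiplicativity the differential $d_2$ of (1) is the Koszul differential
\[
m\otimes\eta_1\wedge\dots\wedge\eta_b\ \longmapsto\
\pm\sum_i(-1)^i\,\bigl(m\cup\theta(\eta_i)\bigr)\otimes\eta_1\wedge\dots\widehat{\eta_i}\dots\wedge\eta_b .
\]

\para{1.3}
Let $\hat U$ be the completion of $U$ at the maximal ideal of its center which annihilates $\Bbbk$. Then $\bar U=\hat U/Z_+\hat U$ is the principal block of $u$. We use the following results of Riche \cite[6.3 and Th.~9.5.1]{Ri}. The group $\Bbbk^\times$ acts on $\hat U$ by algebra automorphisms $\sigma_c$, with $\frg^{(1)}\subset Z$ of weight $2$, and this action induces a grading on $\bar U$. For $p\gg0$ the grading has the Koszul property: the simple modules admit graded lifts such that $\Ext_{\bar U}^a$ between any two of them has weight $-a$.

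\begin{stmt}{Lemma}
For $p\gg0$ the spectral sequence {\rm(1.2.1)} has $E_3=E_\infty$.
\end{stmt}

\pf
It is the change of rings spectral sequence
\[
\Ext^a_u(\Bbbk,\Ext^b_U(u,L))\Longrightarrow\Ext_U^{a+b}(\Bbbk,L).
\]
Completion is flat, so we may replace $U\to u$ by $\hat U\to\bar U$. The graded lifts of $\Bbbk$ and $L$ now make each $\sigma_c$ act on the spectral sequence. The Koszul complex on $\frg^{(1)}$ resolves $\bar U$ over $\hat U$, so $\Ext^b_{\hat U}(\bar U,L)=L\otimes\bigwedge^b\frg^{*(1)}$ with the second factor of weight $-2b$. Thus $\sigma_c$ acts on $E_2^{a,b}$ by $c^{-a-2b}$. As $d_s$ changes $a+2b$ by $2-s$, it vanishes for $s\geq3$.

\para{1.4}
Since $H^n(\frg,L)=0$ for $n>\dim\frg$, only the terms $E_2^{a,b}$ with $a\leq\dim\frg+2$ are needed. By \cite[I.9.20]{J} every weight of $H^a(G_1,L)$ is a weight of some $\Sym^i(\frg^*)^{(1)}\otimes\bigwedge^j\frg^*\otimes L$ with $2i+j=a$. As $x\bullet0$ is restricted, the weights of the terms in question have the form $p\nu$, with $\nu$ in a finite set independent of $p$.

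Fix a finite set $\Xi\subset\Lambda^+$ containing the dominant ones among these $\nu$, as well as all $\nu$ with some $f_i(x,\nu)\neq0$. For $\nu\notin\Xi$ both sides of part (i) of the theorem are $0$. For $p\gg0$ all dominant weights of the modules $L(\nu)\otimes\bigwedge^b\frg$, $\nu\in\Xi$, lie in the bottom alcove. The $G$-modules with this property are semisimple and have no higher extensions with each other \cite[II.4.13, II.5.6]{J}. Hence the $E_2^{a,b}$ in our range and the $H^n(\frg,L)$ are semisimple $G/G_1$-modules. The Lyndon--Hochschild--Serre spectral sequence for $G_1\trianglelefteq G$ gives, in the same range,
\[
\Hom_G(L(\nu)^{(1)},E_2^{a,b})\simeq
K^{a,b}:=\Ext_G^a\bigl((L(\nu)\otimes\textstyle\bigwedge^b\frg)^{(1)},L\bigr).
\]

In the same way $\theta$ becomes a basis of the line $\Ext^2_G(\Bbbk,\frg^{(1)})$. Up to sign, $d_2:K^{a,b}\to K^{a+2,b-1}$ is composition with the morphism
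\begin{equation}
\begin{aligned}
\theta_b:\ (L(\nu)\otimes\textstyle\bigwedge^{b-1}\frg)^{(1)}
&\xrightarrow{\ 1\otimes\theta\ }(L(\nu)\otimes\textstyle\bigwedge^{b-1}\frg\otimes\frg)^{(1)}[2]\\
&\xrightarrow{\ \ \wedge\ \ }(L(\nu)\otimes\textstyle\bigwedge^{b}\frg)^{(1)}[2]
\end{aligned}
\end{equation}
in the derived category of $G$-modules. Write $H^{a,b}(K)$ for the homology at $K^{a,b}$. Together with (1.3) we obtain

\begin{stmt}{Proposition}
For $p\gg0$ the $G$-module $H^n(\frg,L)$ is a direct sum of modules $L(\nu)^{(1)}$, $\nu\in\Xi$. For $n\leq\dim\frg$ the multiplicities are
\[
b_n(x,\nu)=\sum_{a+b=n}\dim H^{a,b}(K).
\]
\end{stmt}

\bigskip
\begin{center}
$2^\circ$ {\bf The cohomology in all degrees}
\end{center}

Fix $\nu\in\Xi$. We will move the complex $K$ to characteristic $0$, where it turns out to be the reduction of a free resolution over $R$.

\para{2.1}
Let $\check G\supset\check B\supset\check T$ be the complex adjoint group dual to $G$, with a Borel subgroup and a maximal torus. Let $I\subset\check G[[z]]$ be the corresponding Iwahori subgroup, and put $\Gr=\check G[[z]]\backslash\check G((z))$. The $I$-orbits on $\Gr$ are affine spaces, indexed by the $y\in W_e$ which are minimal in $Wy$. Let $X_y$ be the closure of the orbit of $y$, of dimension $\ell(y)$, and $\IC_y$ its intersection cohomology complex. Let $V\mapsto\cS(V)$ be the geometric Satake equivalence \cite{MV}. It is defined over $\bbZ$, is compatible with extension of scalars, and takes tensor products to convolutions $\star$. Put $\delta=\IC_1$.

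We use the Finkelberg--Mirkovi\'c equivalence, proved by Bezrukavnikov and Riche \cite[1.6]{BR} for all $p>h+1$. It identifies the category of finite dimensional $G$-modules whose composition factors have highest weights in $W_e\bullet0$ with that of perverse $\Bbbk$-sheaves on $\Gr$ constructible along the $I$-orbits. It sends $L(y\bullet0)$ to $\IC_y$, and it intertwines the actions $V^{(1)}\otimes\,?$ and $\cS(V)\star\,?$ of the tensor category of $G$-modules. In \cite{BR} the sheaves are \'etale; one passes to the complex variety by \cite[6.1]{BBD}.

As the orbits are affine spaces, extensions of these perverse sheaves are morphisms in the constructible derived category \cite[3.3.2]{BGS}. We write $\Hom^a(\cF,\cF')$ for $\Hom(\cF,\cF'[a])$. Let $V_\nu$ be the Weyl module of highest weight $\nu$, which over $\Bbbk$ is $L(\nu)$, and put $\cP_b=\cS(V_\nu\otimes\bigwedge^b\frg)$. Then
\begin{equation}
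K^{a,b}=\Hom^a(\cP_b,\IC_x).
\end{equation}
The class $\theta$ spans $\Hom^2(\delta,\cS(\frg))$, and $\theta_b:\cP_{b-1}\to\cP_b[2]$ is $\cS(\wedge)\circ(1\star\theta)$.

\para{2.2}
This description makes sense with coefficients in $\bbO=\bbZ[1/m]$. Take $m$ so divisible that $\IC_x(\bbO)\otimes^L\bbF\simeq\IC_x(\bbF)$ for every field $\bbF$ over $\bbO$, and that the finitely generated $\bbO$-modules $\Hom^\bullet(\cP_b,\IC_x)$ and $\Hom^\bullet(\delta,\cS(\frg))$ are free. Their formation then commutes with extension of scalars. In particular $\Hom^2(\delta,\cS(\frg))$ has rank one.

Let $\theta$ be a generator of this module, and define the $\theta_b$ over $\bbO$ as above. After enlarging $m$, the finitely many maps $K^{a,b}_\bbO\to K_\bbO^{a+2,b-1}$ have free cokernels, so their ranks are the same over all fields. They form a complex, since they do so modulo all large primes. Rescaling $\theta$ does not change the homology. Thus

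\begin{stmt}{Lemma}
For $p\gg0$ one has $\dim_\Bbbk H^{a,b}(K)=\dim_\bbC H^{a,b}(K_\bbC)$.
\end{stmt}

\para{2.3}
We now define $F(x,\nu)$, using real coefficients. Let $\cB=\check B\backslash\check G$, a variety of dimension $N$. Identify $E$ with $H^2(\cB)$, so that
\[
R=H^\bullet_{\check B}(\mathrm{pt})=H^\bullet_{\check G}(\cB),\qquad
C:=H^\bullet(\cB)=R/(R^W_+).
\]
The twisted product $\tilde X_x=X_x\times^{\check B}\check G=X_x\times^I\check G[[z]]$ is a closed subvariety of $\Gr\times\cB$. Let $\pi:\tilde X_x\to\Gr$ be the projection, and put $\cA=\pi_*\IC(\tilde X_x)[-N]$. This complex is $\check G[[z]]$-equivariant. For $\mu\in\Lambda^+$ set
\[
F(x,\mu)_i=\Hom\bigl(\cS(V_\mu),{}^p\!H^i(\cA)\bigr).
\]
The decomposition theorem gives an isomorphism
\begin{equation}
\cA\simeq\bigoplus_{\mu,i}\cS(V_\mu)[-i]\otimes F(x,\mu)_i ,
\end{equation}
which holds also in the equivariant derived category.

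The projection $\tilde X_x\to\cB$ makes $R$ act on $\cA$, and hence on its perverse cohomology. Thus $F(x,\mu)$ is a graded $R$-module. The action does not depend on the equivariant structure, so it factors through $C$.

On the affine flag variety, the shifted pull-backs of $\cS(V_\mu)$ and $\cA[N]$ are the intersection cohomology complex of $w_0t_\mu$ and the convolution of those of $w_0x$ and $w_0$, respectively. Hence $\dim F(x,\mu)_i=f_i(x,\mu)$. In particular $F(x,\mu)_i=0$ unless $0\leq i\leq2N$ and $i\equiv\ell(x)-\ell(t_\mu)\bmod2$.

\para{2.4}
Put $F=F(x,\nu)$.

\begin{stmt}{Proposition}
$H^{a,b}(K_\bbC)\simeq\Tor_b^R(F,\bbR)_{a+2b}\otimes_\bbR\bbC$.
\end{stmt}

\pf
We take complex coefficients throughout. By the derived Satake equivalence \cite[Th.~5]{BF} there are isomorphisms
\begin{equation}
\Hom^\bullet_{\check G}(\cS(V),\cS(V'))\simeq\Hom_{G_\bbC}(V,V'\otimes\Sym(\frg^*)),
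\end{equation}
with $\frg^*$ in degree $2$, compatible with composition and convolution. The space $\Hom^\bullet(\delta,\cS(\frg))$ lies in even degrees, so all its elements lift to equivariant morphisms. Thus $\theta$ lifts to a nonzero multiple of the canonical element of $(\frg\otimes\frg^*)^{G_\bbC}$. This provides equivariant lifts of the $\theta_b$, and by (1) the composite of two consecutive lifts is zero. We obtain a complex of graded $R$-modules
\[
\tilde K_b=\Hom^\bullet_{\check B}(\cP_b,\IC_x)\simeq\Hom^\bullet_{\check G}(\cP_b,\cA),\qquad b\geq0,
\]
in which $\Hom^a$ is given degree $a+2b$. The isomorphism is the adjunction between restriction and induction for $\check B\subset\check G$, and is $R$-linear. We claim that $\tilde K$ is a free resolution of $F$.

The summands of $\cP_b$ are supported on a single component of $\Gr$. By the parity vanishing for the stalks and costalks of the $\IC_y$, the space $\Hom^\bullet(\cP_b,\IC_x)$ therefore lies in degrees of one parity. Hence the spectral sequence $R\otimes\Hom^\bullet(\cP_b,\IC_x)\Rightarrow\tilde K_b$ degenerates. So $\tilde K_b$ is free over $R$, and $\tilde K\otimes_R\bbC\simeq K_\bbC$.

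Next, (1) identifies the complex $\Hom_{\check G}^\bullet(\cP_\bullet,\cS(V_\mu))$ with
\[
\Hom_{G_\bbC}\bigl(V_\nu,V_\mu\otimes\textstyle\bigwedge^\bullet\frg^*\otimes\Sym(\frg^*)\bigr),
\]
equipped with the Koszul differential. Its homology is $\Hom_{G_\bbC}(V_\nu,V_\mu)$, placed at $b=0$ in degree $0$. By (2.3.1) the complex $\tilde K$ is a direct sum of shifts of such complexes, as a complex of vector spaces. It is therefore exact for $b>0$, and the map $\tilde K_0\to F$ given by
\[
{}^p\!H^0:\Hom^i_{\check G}(\cS(V_\nu),\cA)\longrightarrow\Hom\bigl(\cS(V_\nu),{}^p\!H^i(\cA)\bigr)
\]
induces a bijection $H_0(\tilde K)\to F$. This map is $R$-linear by the definition of the action on $F$. The claim follows, and with it the proposition.

\medskip
The space $\Tor_j^R(F,\bbR)_m$ is the homology of the Koszul complex of $F$ at $\bigwedge^jE\otimes F_{m-2j}$. It vanishes for $m-j>2N+r=\dim\frg$. Hence (1.4), (2.2) and the proposition prove part (i) of the theorem.

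\para{2.5}
Suppose $x\in Wt_\nu W$, and put $c=\ell(t_\nu)-\ell(x)$. The $\check G[[z]]$-orbit indexed by $\nu$ is open in the image of $\pi$. Over it $\pi$ is a fibration whose fiber is a Schubert variety $Y\subseteq\cB$ of codimension $c$. Thus $F_i=\IH^{i-c}(Y)$.

The preimage $\tilde Y$ of $Y$ in $\check G$ is a translate of the closure of a Bruhat cell. The Leray spectral sequence of the $\check T$-bundle $\tilde Y\to Y$ has as its $E_2$-page the Koszul complex $\IH^i(Y)\otimes\bigwedge^jE$. This term is pure of weight $i+2j$, so the higher differentials vanish; compare the description of the Hochschild homology of Soergel bimodules by Webster and Williamson \cite{WW}. Part (i) of the theorem now yields

\begin{stmt}{Corollary}
If $x\in Wt_\nu W$, then $b_n(x,\nu)=\dim\IH^{n-c}(\tilde Y)$ for all $n$. If $\nu$ is minuscule or $0$, this accounts for all of $H^\bullet(\frg,L_x)$.
\end{stmt}

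For $x=1$ one has $\tilde Y=\check G$, and recovers the Betti numbers of $H^\bullet(\frg,\Bbbk)$. For $\mathfrak{sl}_2$ and $L(p-2)$ one has $c=1$ and $\tilde Y\simeq\check B$, so the cohomology is $L(1)^{(1)}$ in degrees $1$ and $2$. This settles rank one.

\bigskip
\begin{center}
$3^\circ$ {\bf Closed formulas}
\end{center}

Keep the notation $F=F(x,\nu)$, write $f_i=\dim F_i$, and assume $r\geq2$. To evaluate the $\Tor$ groups we will show that $F$ has no unexpected relations in low degrees.

\para{3.1}
The ample cone of $\cB$ is an open Weyl chamber $E^+\subset E$. We need the relative hard Lefschetz theorem and the relative Hodge--Riemann relations for $\pi$ \cite[5.3.1]{Sa}, in the following form. There is a nondegenerate symmetric bilinear form $\langle\ ,\ \rangle$ on $F$, pairing $F_i$ with $F_{2N-i}$, for which $R$ acts by self-adjoint operators. If $d$ is the lowest degree of $F$, then for all $\omega\in E^+$ and $i\leq N$
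\[
\tag{HL}
\omega^{N-i}:F_i\to F_{2N-i}\ \text{ is bijective},
\]
\[
\tag{HR}
(-1)^{(i-d)/2}\langle\omega^{N-i}a,a\rangle>0\quad\text{if $0\neq a\in F_i$ and $\omega^{N-i+1}a=0$.}
\]
Elements $a$ as in (HR) are called primitive. These statements are also \cite[Ths.~1.2 and 3.3]{EW} for $B_{w_0x}B_{w_0}$, once $w_0x$ is moved into the affine Weyl group by left multiplication with an element of length $0$. Indeed, equivariant hypercohomology turns convolution into the tensor product of Soergel bimodules, and our action of $E$ into multiplication between the factors. Each $\omega\in E^+$ becomes dominant regular for the affine Weyl group after adding a $W$-invariant linear form, and such a form acts on $F$ by zero.

By Poincar\'e duality in $C$ there is a unique symmetric $C$-bilinear map $Q:F\times F\to C$ with
\[
\int_\cB y\,Q(a,b)=\langle ya,b\rangle\qquad(y\in C,\ a,b\in F).
\]
It sends $F_i\times F_j$ to $C_{i+j}$.

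Fix a $W$-invariant scalar product $(\ ,\ )$ on $E$, extended bilinearly to $E_\bbC$, and regard $R$ as the ring of polynomial functions on $E$. The degree of a polynomial will mean its usual degree, half of its degree in $R$. Let $\kappa$ be the quadratic form of the scalar product. Normalize the roots of $W$ to be unit vectors, with simple roots $e_1,\dots,e_r$ determined by $E^+$, and let $\Pi\in R$ be the product of the positive roots. Up to a positive factor $\int_\cB y=y(\partial)\Pi$ for $y$ of degree $N$. All nonzero elements of $F_d$ are primitive, so (HR) gives
\begin{equation}
\bigl(Q(a,a)(\partial)\,\Pi\bigr)(\omega)>0\qquad(0\neq a\in F_d,\ \omega\in E^+).
\end{equation}

Let $\Omega\subset E_\bbC$ be the common zero set of the $W$-invariants of degrees $1,\dots,d+1$. For $\xi\in\Omega$ one has a complex symmetric form $Q_\xi(a,b)=Q(a,b)(\xi)$ on $F_d\otimes\bbC$. It is nondegenerate if its real part on $F_d$ is positive definite.

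Let $(a_j)$ be a basis of $F_d$, and suppose $\sum_jy_ja_j=0$ with $y_j\in E$. Then $\sum_jy_jQ(a_j,b)=0$ in $C$ for every $b\in F_d$. The left side is represented by a polynomial of degree $d+1$, which must therefore vanish on $\Omega$. Hence
\begin{equation}
y_j(\xi)=0\ \text{ for all $j$, whenever $\xi\in\Omega$ and $Q_\xi$ is nondegenerate.}
\end{equation}

\para{3.2}
We begin with $d=1$.

\begin{stmt}{Lemma}
If $d=1$, the multiplication $E\otimes F_1\to F_3$ is injective.
\end{stmt}

\pf
Take $\omega\in E^+$, and let $\xi_0\neq0$ be the gradient of $\Pi$ at $\omega$. Each $Q(a,a)$ is a linear form, and (3.1.1) says that $Q(a,a)(\xi_0)>0$ for $a\neq0$. Let $\eta\in E$ be orthogonal to $\xi_0$ and of the same length. Then $\xi=\xi_0+\sqrt{-1}\,\eta$ lies in $\Omega=\{\kappa=0\}$, and $Q_\xi$ has positive definite real part. By (3.1.2) the real linear forms $y_j$ in any relation vanish at $\xi_0$ and at $\eta$. As $r\geq2$, such $\eta$ exist, and together with $\xi_0$ they span $E$. So all $y_j=0$.

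\para{3.3}
For $d=2$ we will use an eigenvector of a Coxeter element. We recall its construction from \cite[3.17]{Hu}. Put $c_{ij}=-(e_i,e_j)\geq0$ for $i\neq j$, and $c=\cos(\pi/h)>0$. Divide the indices into two sets $J$ and $J'$, each indexing mutually orthogonal roots. There are $m_i>0$ with
\begin{equation}
\sum_{j\neq i}c_{ij}m_j=c\,m_i\quad\text{for all }i.
\end{equation}
Put $\beta=\sum_{i\in J}m_ie_i$ and $\gamma=\sum_{j\in J'}m_je_j$. The plane spanned by $\beta$ and $\gamma$ meets $E^+$, and a Coxeter element $w$ acts on it as a rotation through $2\pi/h$. By (1) one has $(\beta,\gamma)=-c(\beta,\beta)=-c(\gamma,\gamma)$. Set
\[
\xi=\zeta\beta+\zeta^{-1}\gamma,\qquad\zeta=\exp(\pi\sqrt{-1}/2h).
\]
Then $\kappa(\xi)=0$. Being an isotropic vector of the complexified plane, $\xi$ satisfies $w\xi=\varepsilon\xi$ for a primitive $h$-th root of unity $\varepsilon$. No root vanishes at $\xi$, since none vanishes on the plane.

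\begin{stmt}{Lemma}
If $q$ is a real quadratic form on $E$ with $q(\partial)\Pi>0$ on $E^+$, then $\mathrm{Re}\,q(\xi)>0$.
\end{stmt}

\pf
Write $q(\ ,\ )$ for the associated bilinear form, and put $q_{ij}=q(e_i,e_j+c_{ij}e_i)$ for $i\neq j$. We first show that $q_{ij}\geq0$.

Let $\omega$ lie in the closure of $E^+$, on the wall of $e_i$ and on no other. With $\Pi=e_i\Pi_i$ one has $\Pi_i(\omega)>0$ and
\[
0\leq(q(\partial)\Pi)(\omega)=2\,\Pi_i(\omega)\ q\Bigl(e_i,\sum_{\alpha>0,\ \alpha\neq e_i}\frac{\alpha}{(\alpha,\omega)}\Bigr).
\]
Let $(\varpi_k)$ be the basis dual to $(e_k)$, and take $\omega=s\varpi_j+\sum_{k\neq i,j}\varpi_k$ with $s>0$. As $s\to0$, the sum over $\alpha$ multiplied by $s$ tends to $\sum\alpha/(\alpha,\varpi_j)$, now taken over the positive roots $\alpha\neq e_i$ in $\bbR e_i+\bbR e_j$. This vector is fixed by the reflection in $e_i$, and its coefficient of $e_j$ is positive. It is thus a positive multiple of $e_j+c_{ij}e_i$, whence $q_{ij}\geq0$.

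The vectors $e_j+c_{ij}e_i$, $j\neq i$, span $e_i^\perp$. If all $q_{ij}$ were $0$, every $e_i$ would be an eigenvector of $q$. As the Dynkin diagram is connected, $q$ would be a multiple of $\kappa$. But $\kappa(\partial)\Pi=0$. So some $q_{ij}>0$.

Finally, (1) gives
\[
q(\beta,\gamma+c\beta)=\sum_{i\in J,\ j\in J'}m_im_j\,q_{ij}+c\sum_{i,k\in J,\ i\neq k}m_im_k\,q_{ik},
\]
and likewise with $(\beta,J)$ and $(\gamma,J')$ interchanged. Hence
\[
\mathrm{Re}\,q(\xi)=c\,q(\beta,\beta)+2q(\beta,\gamma)+c\,q(\gamma,\gamma)=q(\beta,\gamma+c\beta)+q(\gamma,\beta+c\gamma)
\]
is a combination of all the $q_{ij}$ with positive coefficients, and so is positive.

\para{3.4}
We can now treat $d=2$.

\begin{stmt}{Lemma}
If $d=2$ and $G$ is not of type $\mathrm A_2$ or $\mathrm A_3$, the multiplication $E\otimes F_2\to F_4$ is injective.
\end{stmt}

\pf
The set $\Omega$ is defined by $\kappa$ and, in type $\mathrm A_r$ only, one cubic invariant. In that case $h=r+1\geq5$. So in all cases $\Omega$ is defined by basic invariants of degree less than $h$. As $w\xi=\varepsilon\xi$, they vanish at $\xi$, that is, $\xi\in\Omega$.

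By (3.1.1) and (3.3) the form $Q_\xi$ has positive definite real part. So $Q_{\xi'}$ is nondegenerate for all $\xi'\in\Omega$ near $\xi$. By (3.1.2) the coefficients $y_j\in E$ of any relation vanish on a neighborhood of $\xi$ in $\Omega$.

The Jacobian of the basic invariants is a multiple of $\Pi$, which is nonzero at $\xi$. Hence $\Omega$ is smooth at $\xi$, and each $y_j$ lies in the span $M\subset E_\bbC$ of the gradients at $\xi$ of the defining equations. The gradient at $\xi$ of an invariant of degree $k$ is an eigenvector of $w$ with eigenvalue $\varepsilon^{k-1}$. So $w$ has on $M$ either the single eigenvalue $\varepsilon$, with $h\geq3$, or the eigenvalues $\varepsilon$ and $\varepsilon^2$, with $h\geq5$. In both cases $M$ and its complex conjugate have no eigenvalue in common. Thus $M$ contains no nonzero real vector, and all $y_j=0$.

\para{3.5}
Let $x\neq1$. Then $f_0=b_0(x,\nu)=0$, as $L_x$ has no invariants. Write $T_{j,m}=\Tor^R_j(F,\bbR)_m$. The Koszul complex shows that $T_{j,m}=0$ for $m\leq2j$. Hence part (i) of the theorem reads
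\begin{align*}
b_1(x,\nu)&=\dim T_{0,1},\\
b_2(x,\nu)&=\dim T_{0,2}+\dim T_{1,3},\\
b_3(x,\nu)&=\dim T_{0,3}+\dim T_{1,4}+\dim T_{2,5}.
\end{align*}
Here $T_{0,1}=F_1$ and $T_{0,2}=F_2$.

The spaces $T_{1,3}$ and $T_{0,3}$ are the kernel and the cokernel of $E\otimes F_1\to F_3$. By (3.2), $T_{1,3}=0$ and $\dim T_{0,3}=f_3-rf_1$. The space $T_{2,5}$ is the kernel of the composite
\[
\textstyle\bigwedge^2E\otimes F_1\hookrightarrow E\otimes E\otimes F_1\to E\otimes F_3,
\]
so it vanishes as well. Lastly $T_{1,4}$ is the kernel of $E\otimes F_2\to F_4$. If $F_2\neq0$, then $d=2$ by parity, and so $T_{1,4}=0$ by (3.4) outside types $\mathrm A_2$ and $\mathrm A_3$. This proves part (ii) of the theorem.

In terms of (1.2.1), we have $E_2^{0,b}=0$ for all $b$, and $E_\infty^{1,1}=0$ because $T_{1,3}=0$ for all $\nu$. So the edge map $H^2(G_1,L_x)\to H^2(\frg,L_x)$ is bijective. By \cite{Ho} its source classifies the extensions of restricted Lie algebras in which the abelian kernel $L_x$ has zero $p$-map, and the edge map forgets the $p$-map. All other simple modules, including $\Bbbk$, have $H^2(\frg,L)=0$. Thus

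\begin{stmt}{Corollary}
Let $r\geq2$ and $p\gg0$. The Lie algebra $\frg$ has a nonsplit extension by a simple module $L$ if and only if $L\simeq L_x$ with $x\neq1$ and $f_2(x,\nu)\neq0$ for some $\nu$. The extensions by such an $L_x$ are parametrized by a vector space of dimension $\sum_\nu f_2(x,\nu)\dim V_\nu$. Every extension of $\frg$ by a restricted simple module admits a $p$-map which lifts that of $\frg$ and is zero on the kernel.
\end{stmt}

The last assertion fails for $\mathfrak{sl}_2$, where the second cohomology found in (2.5) is $E_\infty^{1,1}$.

\para{3.6}
Now let $r=2$, with $x$ arbitrary. Put $g_i=\dim T_{0,i}$, the number of minimal generators of $F$ in degree $i$. By (HL), $g_i=0$ for $i>N$. As $\kappa$ annihilates $F$, a minimal set of generators gives a surjection $P\to F$ from a graded free $R/(\kappa)$-module $P$.

\begin{stmt}{Lemma}
The map $P\to F$ is bijective in all degrees $\leq N$.
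\end{stmt}

\pf
Complexify all spaces, and fix $\omega\in E^+$. Write $\omega=z+\bar z$ with $z\in E_\bbC$ isotropic. Then $z\bar z$ is a nonzero multiple of $\kappa$, so $\omega^k=z^k+\bar z^k$ on $F$ for $k\geq1$.

The map is bijective in degree $d$. Suppose that it is so in degrees $\leq i$, where $i\equiv d\bmod2$ and $i+2\leq N$. For $j\leq i$ one then has $f_j=g_j+2\sum_{l<j}g_l$. So the primitive part of $F_j$ has dimension $f_j-f_{j-2}=g_j+g_{j-2}$.

Consider the nondegenerate Hermitian form $\langle\omega^{N-i}a,\bar b\rangle$ on $F_i$. By (HR) and the Lefschetz decomposition, one of its two indices of inertia is
\[
s=(g_{i-2}+g_{i-4})+(g_{i-6}+g_{i-8})+\dots=\sum_{l<i}g_l .
\]
The subspace $D=\{a\in F_i\mid z^{N-i}a=0\}$ is isotropic, because
\[
\langle\omega^{N-i}a,\bar b\rangle=\langle z^{N-i}a,\bar b\rangle+\langle a,\overline{z^{N-i}b}\rangle .
\]
Hence $\dim D\leq s$. On the other hand $D$ contains the subspace $\bar zP_{i-2}$ of $P_i=F_i$, which has dimension $s$. Thus $D=\bar zP_{i-2}$.

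By minimality, an element of the kernel of $P_{i+2}\to F_{i+2}$ has the form $za+\bar zb$ with $a,b\in P_i$. Multiplying by $z$ gives $z^2a=0$ in $F$. As $N-i\geq2$, we get $a\in D=\bar zP_{i-2}$, and so $za=0$ in $P$. By complex conjugation the same argument gives $\bar zb=0$ in $P$. This completes the induction.

\medskip
The Hilbert series of $R/(\kappa)$ is $(1+t^2)/(1-t^2)$. The lemma therefore shows that $\sum_ig_it^i$ is the polynomial $g(t)$ of the theorem. The space $\Tor_2^R(F,\bbR)$ is the socle of $F$ shifted by $4$, and the socle is dual to $F/EF$ under $\langle\ ,\ \rangle$. The alternating sum of the Hilbert series of the three $\Tor$ groups is $(1-t^2)^2f(t)$. So the Hilbert series of $\Tor_0$, $\Tor_1$ and $\Tor_2$ are
\[
g(t),\qquad g(t)+t^{2N+4}g(t^{-1})-(1-t^2)^2f(t),\qquad t^{2N+4}g(t^{-1}).
\]
Multiplying them by $t$, $1$ and $t^{-1}$, respectively, and adding, we obtain part (iii) of the theorem from part (i).

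\para{3.7}
We end by writing out the result in type $\mathrm B_2$, where $N=4$. Let $(a,b)$ denote the weight $a\omega_1+b\omega_2$, the fundamental modules $L(\omega_1)$ and $L(\omega_2)$ having dimensions $5$ and $4$. Multiplication in the Hecke algebra shows that the nonzero polynomials $f(t)$ which occur are $t^d(1+t^2)(1+t^2+\dots+t^{6-2d})$ with $0\leq d\leq3$, and $t^4$. By part (iii) they give for $\sum_nb_n(x,\nu)t^n$ the polynomials
\[
p_d=t^d(1+t^3)(1+t^{7-2d})\quad(0\leq d\leq3),\qquad p_4=t^4(1+t)^2 .
\]
With $[\nu]$ denoting the class of $L(\nu)^{(1)}$, the eight simple modules $L(\lambda)$ with nonzero cohomology are as follows. The terms of degree $2$ were first computed in \cite{DI}.
\[
\begin{array}{l|l}
\lambda&\sum_n[H^n(\frg,L(\lambda))]\,t^n\\[2pt]
\hline
(0,0)&p_0\,[0]\\
(p-3,0)&p_1\,[0]+p_3\,[\omega_1]\\
(p-3,2)&p_2\,[0]+p_2\,[\omega_1]\\
(p-2,2)&p_3\,[0]+p_1\,[\omega_1]\\
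(0,p-4)&p_3\,[\omega_2]\\
(1,p-4)&p_2\,[\omega_2]\\
(1,p-2)&p_1\,[\omega_2]\\
(p-2,p-2)&p_2\,[\omega_2]+p_4\,[\omega_1+\omega_2]
\end{array}
\]

\begin{thebibliography}{AAAA}

\bibitem[AJ]{AJ} Andersen, H.H. and Jantzen, J.C., {\it Cohomology of induced representations for algebraic groups}, Math. Ann. {\bf 269} (1984), 487--525

\bibitem[AJS]{AJS} Andersen, H.H., Jantzen, J.C. and Soergel, W., Representations of quantum groups at a $p$-th root of unity and of semisimple groups in characteristic $p$: independence of $p$, Ast\'erisque {\bf 220}, 1994

\bibitem[BBD]{BBD} Beilinson, A., Bernstein, J. and Deligne, P., Faisceaux pervers, Ast\'erisque {\bf 100}, 1982

\bibitem[BGS]{BGS} Beilinson, A., Ginzburg, V. and Soergel, W., {\it Koszul duality patterns in representation theory}, J. Amer. Math. Soc. {\bf 9} (1996), 473--527

\bibitem[BF]{BF} Bezrukavnikov, R. and Finkelberg, M., {\it Equivariant Satake category and Kostant--Whittaker reduction}, Mosc. Math. J. {\bf 8} (2008), 39--72

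\bibitem[BM]{BM} Bezrukavnikov, R. and Mirkovi\'c, I., {\it Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution}, Ann. Math. {\bf 178} (2013), 835--919

\bibitem[BR]{BR} Bezrukavnikov, R. and Riche, S., {\it On two modular geometric realizations of an affine Hecke algebra}, arXiv:2402.08281

\bibitem[D84]{D84} Dzhumadil'daev, A.S., {\it On the cohomology of modular Lie algebras}, Math. USSR-Sb. {\bf 47} (1984), 127--143

\bibitem[D85]{D85} Dzhumadil'daev, A.S., {\it Abelian extensions of modular Lie algebras}, Algebra i Logika {\bf 24} (1985), 3--12

\bibitem[DI]{DI} Dzhumadil'daev, A.S. and Ibraev, Sh.Sh., {\it Nonsplit extensions of modular Lie algebras of rank 2}, Homology Homotopy Appl. {\bf 4} No.~2 (2002), 141--163

\bibitem[EW]{EW} Elias, B. and Williamson, G., {\it Relative hard Lefschetz for Soergel bimodules}, J. Eur. Math. Soc. {\bf 23} (2021), 2549--2581

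\bibitem[EH]{EH} Etingof, P. and Hu, S., {\it Chevalley--Eilenberg cohomology of linearly reductive Lie algebras in the Verlinde category}, arXiv:2608.01576

\bibitem[FP86]{FP86} Friedlander, E.M. and Parshall, B.J., {\it Cohomology of Lie algebras and algebraic groups}, Amer. J. Math. {\bf 108} (1986), 235--253

\bibitem[FP88]{FP88} Friedlander, E.M. and Parshall, B.J., {\it Modular representation theory of Lie algebras}, Amer. J. Math. {\bf 110} (1988), 1055--1093

\bibitem[Ho]{Ho} Hochschild, G., {\it Cohomology of restricted Lie algebras}, Amer. J. Math. {\bf 76} (1954), 555--580

\bibitem[Hu]{Hu} Humphreys, J.E., Reflection Groups and Coxeter Groups, Cambridge Univ. Press, 1990

\bibitem[Ib]{Ib} Ibraev, Sh.Sh., {\it Cohomology of $\mathfrak{sl}_3$ and $\mathfrak{gl}_3$ with coefficients in simple modules and Weyl modules in positive characteristics}, SIGMA {\bf 18} (2022), 026

\bibitem[J91]{J91} Jantzen, J.C., {\it First cohomology groups for classical Lie algebras}, Progr. Math. {\bf 95}, Birkh\"auser, 1991, 289--315

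\bibitem[J]{J} Jantzen, J.C., Representations of Algebraic Groups, 2nd ed., Amer. Math. Soc., 2003

\bibitem[MV]{MV} Mirkovi\'c, I. and Vilonen, K., {\it Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. Math. {\bf 166} (2007), 95--143

\bibitem[Ri]{Ri} Riche, S., {\it Koszul duality and modular representations of semisimple Lie algebras}, Duke Math. J. {\bf 154} (2010), 31--134

\bibitem[Sa]{Sa} Saito, M., {\it Modules de Hodge polarisables}, Publ. RIMS {\bf 24} (1988), 849--995

\bibitem[So]{So} Soergel, W., {\it Kazhdan--Lusztig polynomials and a combinatoric for tilting modules}, Represent. Theory {\bf 1} (1997), 83--114

\bibitem[WW]{WW} Webster, B. and Williamson, G., {\it A geometric model for Hochschild homology of Soergel bimodules}, Geom. Topol. {\bf 12} (2008), 1243--1263

\end{thebibliography}
\end{document}
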